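\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def \R {{\mathbb {R}}}
\def \H {{\mathbb {H}}}
\def \e {{\varepsilon}}
\def \p {\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Minimal intrinsic graphs by blow-up]
{A short proof of the smoothness of Lipschitz minimal intrinsic graphs in $\H^n$, $n>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal surfaces, Heisenberg group, vanishing viscosity solutions, blow-up}

\begin{abstract}
We give a short proof of the theorem of Capogna, Citti and Manfredini that Lipschitz vanishing viscosity minimal intrinsic graphs in $\H^n$, $n>1$, are smooth. It consists of one $L^2$ estimate and a blow-up to the Euclidean minimal surface equation.
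\end{abstract}

\maketitle

\section{Introduction}

We identify the Heisenberg group $\H^n$ with $\R\times\R^{2n}$, with coordinates $(s,x)$ in which an orthonormal horizontal frame is
\[
\p_s,\qquad \p_i\ \ (1\le i\le n-1),\qquad \p_i-x_{i-n+1}\p_{2n}\ \ (n\le i\le 2n-2),\qquad \p_{2n-1}+s\,\p_{2n}.
\]
The intrinsic graph of a function $u$ on an open set $\Omega\subset\R^{2n}$ is the hypersurface $\{s=u(x)\}$. Such graphs are the local models of non-characteristic hypersurfaces \cite{FSSC}. Restricting the frame to the graph and projecting it to $\Omega$ gives the vector fields
\begin{equation}\label{fields}
X_{i,u}=\p_i+b_{i,u}\,\p_{2n},\qquad
b_{i,u}(x)=\begin{cases}0,&1\le i\le n-1,\\ -x_{i-n+1},&n\le i\le 2n-2,\\ u(x),&i=2n-1.\end{cases}
\end{equation}
Put $\nabla_u=(X_{1,u},\dots,X_{2n-1,u})$ and $A(p)=p/\sqrt{1+|p|^2}$. The graph is minimal when
\begin{equation}\label{mse}
Lu=\sum_{i=1}^{2n-1}X_{i,u}\big(A_i(\nabla_uu)\big)=0 .
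\end{equation}

One way to construct minimal surfaces in $\H^n$ is to solve the corresponding problem for a family of Riemannian metrics and pass to the limit, as in the work of Pauls \cite{P} and of Cheng, Hwang and Yang \cite{CHY}. For intrinsic graphs the Riemannian equation is
\begin{equation}\label{mse-e}
L_\e u=\sum_{i=1}^{2n}X^\e_{i,u}\big(A_i(\nabla^\e_uu)\big)=0,
\end{equation}
where $X^\e_{i,u}=X_{i,u}$ for $i<2n$, $X^\e_{2n,u}=\e\p_{2n}$, and $\nabla^\e_u=(X^\e_{1,u},\dots,X^\e_{2n,u})$.

\begin{definition}[\cite{CCM}]\label{vvs}
A Euclidean Lipschitz function $u$ on $\Omega$ is a vanishing viscosity solution of \eqref{mse} if, along a sequence $\e\to0$, it is the a.e.\ limit of smooth solutions $u_\e$ of \eqref{mse-e} in $\Omega$ whose Euclidean $C^1$ norms are bounded, uniformly in $\e$, on each compact subset of $\Omega$.
\end{definition}

The purpose of this paper is to give a simple proof of the following result of Capogna, Citti and Manfredini \cite{CCM}.

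\begin{theorem}\label{main}
Let $n>1$. Every Lipschitz vanishing viscosity solution $u$ of \eqref{mse} belongs to $C^\infty(\Omega)$. Moreover $u_\e\to u$ locally uniformly with all derivatives, and \eqref{mse} holds in the classical sense.
\end{theorem}

The case $n=1$ is treated in \cite{CCM1}, where infinite differentiability is obtained only along the Legendrian foliation. Theorem \ref{main} has recently been used by Giovannardi and Verzellesi \cite{GV} to construct smooth counterexamples to the Bernstein problem in $\H^n$, $n>1$.

\bigskip
There are two difficulties: the ellipticity of \eqref{mse-e} degenerates as $\e\to0$, and $X_{2n-1,u}$ is only as regular as the solution. The proof in \cite{CCM} begins with a Moser iteration for the intrinsic gradient. It continues with a freezing of the vector fields, estimates of fundamental solutions uniform in $\e$, and a bootstrap in intrinsic $L^p$ and H\"older classes.

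We avoid working at low regularity. We fix a large integer $k$ and look at $u_\e$ only on scales at which it is already bounded in the Euclidean Sobolev space $H^k$. The proof has two steps.

\smallskip
{\bf STEP 1} For rescaled solutions that are bounded in $H^k$, integration by parts gives
\[
\|D^kv\|_{L^2(B_1)}\le C\|D^{k-1}v\|_{L^2(B_2)}^{1/4}.
\]
Since $k$ is large, the Sobolev embedding takes care of the nonlinear terms.

\smallskip
{\bf STEP 2} Because of the Lipschitz bound, every blow-up limit is an entire \emph{Euclidean} minimal graph with bounded gradient, and so is affine. With Step 1, this shows that an $H^k$ bound at a small scale $r/2$ implies the same bound at scale $r$. Each $u_\e$ is smooth, so the bound holds at very small scales. Hence it holds at a scale independent of $\e$.

\smallskip
Several ingredients are borrowed. Deriving a priori estimates from a Liouville theorem is a classical method; see Gidas and Spruck \cite{GS} and Simon \cite{S}. The selection of points in Theorem \ref{apriori} is a form of the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Lemma \ref{cacc} is a higher order relative of the Caccioppoli inequalities in \cite[Section 3]{CCM}, and the commutator is integrated by parts as in Kohn's proof of H\"ormander's theorem \cite{K}. Our rescalings follow the shape of the balls of the approximating metrics; see \cite{NSW,CC}. The only results used without proof are the Euclidean ones stated in Section \ref{known}.

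\section{Notation and classical results}

\subsection{Euclidean tools}\label{known}
We write $B(x,R)$ for a Euclidean ball in $\R^{2n}$, $B_R=B(0,R)$, and $e_1,\dots,e_{2n}$ for the standard basis. The symbol $D^k$ denotes the array of all partial derivatives of order $k$, and $H^k=W^{k,2}$. For a ball $B\subset\R^{2n}$ and an integer $k>n$, the embedding $H^k(B)\subset C^{k-n-1}(\overline B)$ is continuous and the embedding $H^k(B)\subset H^{k-1}(B)$ is compact. Also, $\|v\|_{L^2(B)}+\|D^kv\|_{L^2(B)}$ is an equivalent norm on $H^k(B)$. See \cite{AF}.

\begin{theorem}[Moser \cite{M}]\label{moser}
Let $d\geq 2$. If $v\in C^2(\R^d)$ has bounded gradient and satisfies $\dv\big(Dv/\sqrt{1+|Dv|^2}\big)=0$, then $v$ is affine.
\end{theorem}

\subsection{Rescaled vector fields}
Given $\lambda\in[0,1]$ and a function $v=v(y)$, define $Y=(Y_1,\dots,Y_{2n})$ by
\[
Y_i=\p_i+\lambda\, b_{i,v}\,\p_{2n}\quad(i<2n),\qquad Y_{2n}=(1-\lambda)\p_{2n},
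\]
and consider the equation
\begin{equation}\label{resc}
\sum_{i=1}^{2n}Y_i\big(A_i(Yv)\big)=0 .
\end{equation}
Since $n>1$, we have $Y_1=\p_1$ and $Y_n=\p_n-\lambda y_1\p_{2n}$. These two fields commute with $\p_{2n}$, and for every $\lambda$
\begin{equation}\label{bracket}
\p_{2n}=[Y_n,Y_1]+Y_{2n}.
\end{equation}
This is the only use of the hypothesis $n>1$. All the $Y_i$ are divergence free, except that $\dv Y_{2n-1}=\lambda\p_{2n}v$. For smooth $f,h$, one of which has compact support,
\begin{equation}\label{parts}
\int f\,Y_ih=-\int h\,(Y_if+f\dv Y_i).
\end{equation}

Now let $0<\e\le1$ and $M\ge1$, and let $u$ be a smooth solution of \eqref{mse-e} in a ball $U$, with
\begin{equation}\label{lip}
|x|+|u(x)|+|Du(x)|\le M\qquad\text{for all }x\in U.
\end{equation}
For $x\in U$ and $0<r\le1$ set
\[
\Phi_{x,r}(y)=x+r\sum_{i<2n}y_i\big(e_i+b_{i,u}(x)e_{2n}\big)+r(r+\e)\,y_{2n}e_{2n},
\qquad u_{x,r}=\frac{u\circ\Phi_{x,r}-u(x)}{r}.
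\]
The linear part of $\Phi_{x,r}$ has norm at most $C_0r$, where $C_0=4nM$.

\begin{lemma}\label{scaling}
On $\Phi_{x,r}^{-1}(U)$ the function $v=u_{x,r}$ solves \eqref{resc} with $\lambda=r/(r+\e)$, and
\begin{equation}\label{bounds}
v(0)=0,\qquad |Dv|\le C_0M,\qquad \lambda\,|\p_{2n}v|\le Mr .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{x,r}$. By \eqref{fields},
\begin{equation}\label{bshift}
b_{i,u}\circ\Phi=b_{i,u}(x)+r\,b_{i,v}\qquad (i<2n).
\end{equation}
For smooth $f$ and $i<2n$ the chain rule gives
\[
\p_i(f\circ\Phi)=r\big(\p_if+b_{i,u}(x)\p_{2n}f\big)\circ\Phi,\qquad
\p_{2n}(f\circ\Phi)=r(r+\e)(\p_{2n}f)\circ\Phi .
\]
Hence $Y_i(f\circ\Phi)=r(X^\e_{i,u}f)\circ\Phi$ for all $i\le 2n$. In particular $Yv=(\nabla^\e_uu)\circ\Phi$, and the left side of \eqref{resc} equals $r(L_\e u)\circ\Phi=0$. The bounds \eqref{bounds} follow from \eqref{lip} and the chain rule.
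\end{proof}

\section{From $H^{k-1}$ to $H^k$}

From now on we fix an integer $k\ge 2n+5$. In this section $\lambda\in[0,1]$, and $v\in C^\infty(\overline{B_3})$ is a solution of \eqref{resc} with
\[
\|v\|_{H^k(B_3)}\le\Lambda .
\]
The positive constants $c,C$, and all bounds, depend only on $n,k,\Lambda$. The letter $g$ stands for any function, scalar or vector valued, with $\|g\|_{L^2(B_3)}\le C$. It may change from one occurrence to the next.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
If $|\alpha|=k$, then $\|YD^\alpha v\|_{L^2(B_2)}\le C$.
\end{lemma}

\begin{proof}
Write $Y_i=\sum_l\sigma_{il}\p_l$, $p=Yv$ and $a=A(p)$. The functions $v$ and $\sigma_{il}$ are bounded in $H^k(B_3)$, hence in $C^{k-n-1}(\overline{B_3})$. So $p$ and $a$ are bounded in $C^{k-n-2}(\overline{B_3})$. Since $k-n-2\ge(k+1)/2$, we have the following rule:

\smallskip
\emph{In a product of derivatives of $v,\sigma,p,a$ of total order at most $k+1$, all factors except possibly the one of highest order are uniformly bounded.}
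\smallskip

By this rule and the Leibniz and chain rules, first $p$ and then $a$ are bounded in $H^{k-1}(B_3)$. Such a product is therefore a term $g$ whenever it involves derivatives of $v,\sigma$ of order at most $k$ and derivatives of $p,a$ of order at most $k-1$. For $|\alpha|=k$ we obtain $D^\alpha p=YD^\alpha v+g$ and
\begin{equation}\label{Da}
D^\alpha a=A'(p)D^\alpha p+g=A'(p)\,YD^\alpha v+g .
\end{equation}
Set $G^2=\sum_{|\alpha|=k}|YD^\alpha v|^2$, so that $|D^ka|\le CG+g$.

Applying $D^\alpha$ to the equation $\sum_iY_ia_i=0$ gives
\[
\sum_iY_iD^\alpha a_i=-\sum_{i,l}\ \sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}D^\beta\sigma_{il}\;\p_lD^{\alpha-\beta}a_i .
\]
The terms with $|\beta|=1$ are bounded by $C|D^ka|$, and those with $|\beta|\ge2$ are terms $g$. Hence
\begin{equation}\label{divDa}
\Big|\sum_iY_iD^\alpha a_i\Big|+|D^\alpha a|\le CG+g .
\end{equation}

Fix $\eta\in C_0^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. By \eqref{parts}, \eqref{divDa} and the bound on $\|D^\alpha v\|_{L^2(B_3)}$,
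\begin{align*}
\int\eta^2\langle D^\alpha a,YD^\alpha v\rangle
&=-\int D^\alpha v\sum_i\Big(\eta^2\,Y_iD^\alpha a_i+(2\eta Y_i\eta+\eta^2\dv Y_i)D^\alpha a_i\Big)\\
&\le C\int\eta\,(G+g)\,|D^\alpha v|\le C\big(\|\eta G\|_{L^2}+1\big).
\end{align*}
On the other hand $A'(p)\ge(1+|p|^2)^{-3/2}I\ge cI$. So, by \eqref{Da}, the left side is at least $c\|\eta\,YD^\alpha v\|_{L^2}^2-C\|\eta G\|_{L^2}$. Summing over $\alpha$ we find $\|\eta G\|_{L^2}^2\le C(\|\eta G\|_{L^2}+1)$, which proves the lemma.
\end{proof}

\begin{proposition}\label{interp}
We have $\|D^kv\|_{L^2(B_1)}\le C\|D^{k-1}v\|_{L^2(B_2)}^{1/4}$.
\end{proposition}

\begin{proof}
Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let $f=\eta D^\beta v$ with $|\beta|=k-1$, and write $\|\cdot\|$ for the $L^2$ norm. Then $\|f\|_{H^1}\le C$ and $\p_lY_if=\eta\,Y_i\p_lD^\beta v+g$. By Lemma \ref{cacc},
\[
\|Y_if\|_{H^1}\le C\qquad (1\le i\le 2n).
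\]
We use this bound twice. First, by \eqref{parts},
\[
\|Y_if\|^2=-\int f\,(Y_iY_if+Y_if\,\dv Y_i)\le C\|f\| .
\]
Second, $Y_1$ and $Y_n$ are divergence free and commute with $\p_{2n}$, so \eqref{bracket} and \eqref{parts} give
\[
\|\p_{2n}f\|^2=\int\Big((\p_{2n}Y_1f)\,Y_nf-(\p_{2n}Y_nf)\,Y_1f+(\p_{2n}f)\,Y_{2n}f\Big)\le C\|Yf\|\le C\|f\|^{1/2}.
\]
Since $|Df|\le C(|Yf|+|\p_{2n}f|)$ and $\|f\|\le C$, it follows that $\|Df\|\le C\|f\|^{1/4}$. Summing over $\beta$ completes the proof.
\end{proof}

\section{From $Lip$ to $C^\infty$}

For a smooth solution $u$ of \eqref{mse-e} satisfying \eqref{lip}, we measure regularity at the point $x$ and the scale $r$ by
\[
E(x,r)=\|D^ku_{x,r}\|_{L^2(B_1)} .
\]
This is defined whenever $B(x,C_0r)\subset U$.

\subsection{Doubling the scale}

\begin{proposition}\label{double}
There is $r_*\in(0,C_0^{-2}]$, depending only on $n,k,M$, with the following property. Let $0<\e\le1$ and $0<r\le r_*$, and let $u$ be a smooth solution of \eqref{mse-e} satisfying \eqref{lip} in $U=B(x,2\sqrt r)$. If
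\begin{equation}\label{hyp}
E(x',r/2)\le1\qquad\text{for all }x'\in B(x,\sqrt r),
\end{equation}
then $E(x,r)\le1$.
\end{proposition}

\begin{proof}
Otherwise there are $u_j,\e_j,x_j$ and $r_j\to0$ which satisfy the hypotheses, while the functions $v_j=(u_j)_{x_j,r_j}$ have
\begin{equation}\label{contra}
\|D^kv_j\|_{L^2(B_1)}>1 .
\end{equation}
By Lemma \ref{scaling}, $v_j$ solves \eqref{resc} with $\lambda_j=r_j/(r_j+\e_j)$.

\smallskip
\emph{Compactness.} Fix $R>0$, take $j$ so large that $C_0r_jR\le\sqrt{r_j}$, and drop the index $j$. For $\xi\in B_R$ the point $x'=\Phi_{x,r}(\xi)$ lies in $B(x,\sqrt r)$. Using \eqref{bshift} one checks that $\Phi_{x',r/2}(y)=\Phi_{x,r}(\xi+Sy)$, where
\[
(Sy)_i=\frac{y_i}2\quad(i<2n),\qquad (Sy)_{2n}=\frac{2-\lambda}{4}\,y_{2n}+\frac\lambda2\sum_{i<2n}b_{i,v}(\xi)\,y_i .
\]
Consequently
\[
u_{x',r/2}(y)=2\big(v(\xi+Sy)-v(\xi)\big).
\]
The matrix $S$ is triangular with diagonal entries in $[\frac14,\frac12]$, and $|b_{i,v}(\xi)|\le C_0MR$ by \eqref{bounds}. So $S$ and $S^{-1}$ are bounded in terms of $n,M,R$. Thus \eqref{hyp} gives $\|D^kv\|_{L^2(B(\xi,c))}\le C$, with $c,C>0$ depending only on $n,k,M,R$. Covering $B_R$ by such balls and using \eqref{bounds} again, we see that $v_j$ is bounded in $H^k(B_R)$ for large $j$.

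Along a subsequence, therefore, $\lambda_j\to\lambda\in[0,1]$ and $v_j\to w$ in $H^{k-1}_{\rm loc}(\R^{2n})$, hence also in $C^2_{\rm loc}(\R^{2n})$.

\smallskip
\emph{The limit is affine.} The function $w$ solves \eqref{resc} in $\R^{2n}$ with parameter $\lambda$. By \eqref{bounds} and $r_j\to0$,
\[
|Dw|\le C_0M,\qquad \lambda\,\p_{2n}w=0 .
\]
If $\lambda=0$, then $Y=D$, and \eqref{resc} is the Euclidean minimal surface equation in $\R^{2n}$. If $\lambda>0$, then $w$ does not depend on $y_{2n}$. On functions independent of $y_{2n}$ the operator $Y$ acts as $(\p_1,\dots,\p_{2n-1},0)$, so \eqref{resc} is the Euclidean minimal surface equation in $\R^{2n-1}$. In both cases $w$ is affine by Theorem \ref{moser}.

It follows that $D^{k-1}v_j\to0$ in $L^2(B_2)$. Since $v_j$ is bounded in $H^k(B_3)$, Proposition \ref{interp} gives $D^kv_j\to0$ in $L^2(B_1)$. This contradicts \eqref{contra}.
\end{proof}

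\subsection{A priori estimates}

\begin{theorem}\label{apriori}
Let $0<\e\le1$. Let $u\in C^\infty(\overline U)$ be a solution of \eqref{mse-e} satisfying \eqref{lip} in $U=B(x_0,\rho)$. There are $c,C>0$, depending only on $n,k,M,\rho$, such that
\[
\|u\|_{H^k(B(x_0,c))}\le C .
\]
\end{theorem}

\begin{proof}
Let $r=\min\{r_*,(\rho/6)^2\}$ and $r_j=2^{-j}r$, so that $\sum_{j\ge0}\sqrt{r_j}<4\sqrt r$. We claim that $E(x_0,r)\le1$. If not, repeated use of Proposition \ref{double} produces points $x_1,x_2,\dots$ with
\[
|x_{j+1}-x_j|<\sqrt{r_j},\qquad E(x_j,r_j)>1\qquad(j\ge0).
\]
The proposition applies at each step because $B(x_j,2\sqrt{r_j})\subset B(x_0,6\sqrt r)\subset U$. But $u$ is smooth on $\overline U$, so the chain rule gives
\[
E(x_j,r_j)\le C\,r_j^{k-1}\sup_U|D^ku|\longrightarrow0 .
\]
This contradiction proves the claim.

The linear part of $\Phi_{x_0,r}$ is triangular, with norm at most $C_0r$ and diagonal entries at least $r^2$. Its inverse is therefore bounded independently of $\e$. Changing variables in $E(x_0,r)\le1$ bounds $\|D^ku\|_{L^2(B(x_0,c))}$, and together with \eqref{lip} this gives the theorem.
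\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_\e$ be as in Definition \ref{vvs}; we may assume $\e\le1$. On each closed ball contained in $\Omega$, the $u_\e$ satisfy \eqref{lip} with $M$ independent of $\e$. By Theorem \ref{apriori} they are bounded in $H^k_{\rm loc}(\Omega)$ for every $k\ge2n+5$. Hence all their derivatives are locally bounded, uniformly in $\e$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging in $C^\infty_{\rm loc}(\Omega)$. The limit equals $u$ almost everywhere, and so everywhere by continuity. Thus $u\in C^\infty(\Omega)$ and $u_\e\to u$ in $C^\infty_{\rm loc}(\Omega)$. Letting $\e\to0$ in \eqref{mse-e} gives $Lu=0$.
\end{proof}

\end{document}
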